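\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\overline F}
\newcommand{\xa}{x_\alpha}
\newcommand{\ya}{y_\alpha}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Wh}{\overline W_{\rm hom}}
\newcommand{\wup}{{\rm W}^{1,p}}
\newcommand{\lp}{{\rm L}^p}
\newcommand{\loc}{{\rm loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

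\title{Non-convex thin films with fast-oscillating profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
This paper deals with the membrane limit of nonlinearly elastic films whose
faces are corrugated on a scale $\delta$ much smaller than their thickness
$\e$. Once the transversal variable is dilated by $1/\e$, the energy of such a
film reads
\begin{equation}\label{int1}
\int_{\Omega_\e}W\Bigl(D_\alpha u\Big|\frac1\e D_nu\Bigr)dx,\qquad
\Omega_\e=\Bigl\{x\in\R^n:\ \xa\in\omega,\ |x_n|<f\Bigl(\frac{\xa}\delta\Bigr)\Bigr\}.
\end{equation}
Here $\xa=(x_1,\dots,x_{n-1})$, the profile $f$ is $1$-periodic with
$\sup f=1$, and $W$ has growth of order $p>1$. The problem is to identify the
density $\Wt$ of the $\Gamma$-limit $\int_\omega\Wt(D_\alpha u)\,d\xa$.

For flat films this was done by Le Dret and Raoult \cite{LDR}, and for $\delta$
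comparable with $\e$ by Braides, Fonseca and Francfort \cite{BFF}. The regime
$\delta\ll\e$ was considered for linear plates by Kohn and Vogelius \cite{KV}.
In this regime Ansini and Braides \cite{AB} proposed to compute $\Wt$ in two
steps. Letting $\delta\to0$ at fixed $\e$, one finds at height $t$ the
homogenized density $W_{E_t}$ of the cylinder over $E_t=\{f>|t|\}$. A dimension
reduction then leads to
\begin{equation}\label{two}
\Wh(\F)=\inf_\phi\int_{-1}^1\av{W_{E_t}(\F+D\phi)}\,dt,
\end{equation}
where $\phi$ is periodic in $\xa$ and $\av\cdot$ is the mean value in $\xa$ at
height $x_n=t$. Their main result (\cite{AB}, Theorem 5.1) asserts that
$\Wt=\Wh$ if $W$ is convex and $\min f>0$. The non-convex case, which is the one
that occurs in finite elasticity, was left open, because the usual proof of the
separation of scales needs equi-integrable gradients, and these are not
available on $\Omega_\e$.

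The later results known to us concern either flat films or convex energies. For
flat films, equi-integrability was proved by Bocea and Fonseca \cite{BoF} (see
also \cite{BZ}), and non-convex problems with several scales are treated by Shu
\cite{Shu} and by Babadjian and Ba\'\i a \cite{BB}. For fast-oscillating
profiles, Arrieta, Nakasato and Pereira \cite{ANP} deal with the $p$-Laplacian
in two dimensions, and Arrieta, Nakasato and Villanueva-Pesqueira \cite{ANV}
with an elliptic equation in three.

\medskip
Our first goal is to compute the limit without convexity. We prove
(Theorem \ref{main}) that the $\Gamma$-limit exists whenever $\delta/\e\to0$,
and that
\begin{equation}\label{tree}
\Wt(\F)=\inf_{(\phi^C)}\int_{-1}^1\sum_{C}\av{W_C(\F+D\phi^C)}\,dt .
\end{equation}
The sum runs over the connected components $C$ of $E_t$ in the torus
$\R^{n-1}/\Z^{n-1}$. As $|t|$ increases these components form a tree. Every
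branch carries its own test function, and the test functions agree where the
branches meet. The profile is only required to be lower semicontinuous. It may
vanish, so that perforated films are included, and $W$ may also depend on
$\xa/\delta$. Functions on trees or graphs of this kind are familiar from scalar
equations on squeezed and branched domains; see Prizzi and Rybakowski \cite{PR},
Mel'nyk \cite{Me}, and Arrieta and Dom\'\i nguez-de-Tena \cite{AD}.

Our second goal is to decide when the two-step procedure is correct. It is
correct for all $W=W(\xa/\delta,F)$ if and only if all the sets $E_t$ are
connected in the torus (Theorem \ref{iff}). Without connectedness it can fail
even for a homogeneous material, for two different reasons. First, different
components may prefer different transversal strains. This happens already for a
quadratic $W$, so that Theorem 5.1 of \cite{AB} needs an additional hypothesis
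(Example \ref{exconvex}); the corrected convex formula is \eqref{convex}. Second,
walls of different heights respond differently to the wrinkling of the film. For
$W(F)=\dist^2(F,SO(3))$ we exhibit two profiles with the same $W_{E_t}$ for
every $t$ and with different limits (Theorem \ref{so3}). Hence no formula based
on the outcome of the first step alone can hold in general.

The main point is the lower bound of Section 4, where the limit $\delta/\e\to0$
has to be exchanged with an infimum over arbitrarily large periods. We use
neither equi-integrability nor extension operators (the latter were avoided in
linear homogenization by Zhikov \cite{Zh}). Instead, we build a test function
for \eqref{tree} directly from a given deformation, by mollifying it on each
connected piece of the structure at a scale where it is almost affine. This
scale is at most a fixed multiple of $\delta$, so that the resulting functions
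almost match at the branching points.

\section{Notation and Preliminaries}
Let $n\ge2$, $m\ge1$, $d=n-1$ and $1<p<+\infty$. We write an $m\times n$ matrix
as $F=(\F|F_n)$, and identify $\F$ with $(\F|0)$ and $\R^d$ with
$\R^d\times\{0\}$. Sobolev functions take values in $\R^m$. The mean value of a
periodic function $g$ is $\av g$; in expressions of the form $\int\av g\,dt$ the
mean is taken in $\xa$, at height $x_n=t$. For $\Gamma$-convergence we refer to
\cite{BD}.

Throughout the paper $f:\R^d\to[0,1]$ is $1$-periodic and lower semicontinuous
with $\sup f=1$, and $W:\R^d\times\R^{m\times n}\to[0,+\infty)$ is a
Carath\'eodory function, $1$-periodic in the first variable, such that
\begin{equation}\label{growth}
\gamma|F|^p-\beta\le W(y,F)\le\beta(1+|F|^p)
\end{equation}
for some $\beta,\gamma>0$. The letter $c$ denotes constants which do not depend
on the small or large parameters at hand. Relevant dependences are shown by
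subscripts.

We recall the relaxation theorem (\cite{AF}; \cite{Da}, Chapter 9). The
quasiconvex envelope $QW$ is a Carath\'eodory function satisfying
\eqref{growth}. If $U$ is bounded and open and $u\in\wup(U)$, there are
$u_j\to u$ in $\lp(U)$, with $u_j=u$ near $\partial U$, such that
$\int_UW(\ya,Du_j)\to\int_UQW(\ya,Du)$. Hence none of the $\Gamma$-limits and
infima below changes if $W$ is replaced by $QW$, and in Sections 3--5 we assume
that $W$ is quasiconvex. Then
\begin{equation}\label{lip}
|W(y,A)-W(y,B)|\le c(1+|A|^{p-1}+|B|^{p-1})|A-B|,
\end{equation}
and by Young's inequality, for every $\sigma>0$,
\begin{equation}\label{cont}
W(y,A)\le(1+\sigma)W(y,B)+\sigma+c_\sigma|A-B|^p .
\end{equation}

Subsets $E$ of the torus $\T=\R^d/\Z^d$ are identified with periodic subsets of
$\R^d$, but \emph{the measure $|E|$ and connectedness always refer to $\T$}. For
$|t|<1$ we let $\CC_t$ be the family of the connected components of the open set
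$E_t=\{f>|t|\}$.

Let $C\subset\T$ be open and connected. A \emph{lift} of $C$ is a connected
component $\hat C$ of its preimage in $\R^d$. We set
\begin{gather*}
\Lambda_C=\{z\in\Z^d:\hat C+z=\hat C\},\qquad V_C={\rm span}\,\Lambda_C,\\
L_C=\Lambda_C\times\Z,\qquad H_C=V_C\times\R,
\end{gather*}
and denote by $\pi_C$ the orthogonal projection of $\R^n$ onto $H_C$. These
objects do not depend on the lift, and $\Lambda_{C'}\subset\Lambda_C$ if
$C'\subset C$. For $n=3$ the cases $\dim V_C=0,1,2$ describe pillars, walls and
perforated layers. Every compact subset of $\hat C$ lies in a bounded connected
Lipschitz open set whose closure is contained in $\hat C$, and the same holds for
$Z_C=\hat C\times\R$. On lifts we use Poincar\'e's inequality only in such sets.

By means of a basis of $\Lambda_C$, completed with $e_n$, we identify
$(H_C,L_C)$ with $(\R^q,\Z^q)$. The set $Y_C=Z_C\cap\pi_C^{-1}([0,1)^q)$ is a
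fundamental domain for the action of $L_C$ on $Z_C$, and also for that of $\Z^n$
on $C\times\R$. It has measure $|C|$, but may be unbounded. If $g$ is
$kL_C$-periodic on $Z_C$ for some $k\in\N$, we let $[g]$ be the mean of
$\int_{Y_C+l}g\,dy$ over $l\in L_C$. For a $k\Z^n$-periodic function $g$ we then
have
\begin{equation}\label{unfold}
\av{\chi_C\,g}=\text{mean of }[g(\cdot+z)]\text{ over }z\in\Z^d .
\end{equation}

Let $E\subset\T$ be open, let $V\subset\R^d$ be a subspace containing $V_C$ for
all components $C$ of $E$, and let $\pi^\perp$ be the orthogonal projection of
$\R^d$ onto $V^\perp$. For $y\in\hat C+z$, $z\in\Z^d$, let $\vartheta_M(y)$ be
the projection of $\pi^\perp(y-z)$ on the closed ball of radius $M$ about $0$.
Since $\pi^\perp\Lambda_C=0$, this defines a $1$-periodic, locally $1$-Lipschitz
function on $E$, and
\begin{equation}\label{theta}
|\vartheta_M|\le M,\qquad
\lim_{M\to+\infty}\av{\chi_E|D\vartheta_M-\pi^\perp|^p}=0 .
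\end{equation}

The next lemma combines De Giorgi's choice of cut-off functions with a
truncation in the spirit of \cite{BDV}. It holds for any non-negative integrand
satisfying the upper bound in \eqref{growth}.

\begin{lemma}\label{cut}
Let $S\subset\R^n$ be open with finite measure, $S'\subset S$ measurable,
$\rho:S\to\R$ $1$-Lipschitz, and $g\in\wup_\loc(S)$ with $Dg\in\lp(S)$. Let
$r>0$, $M\in\N$, $A\in\R^{m\times n}$ and $a=1+|A|$. Then there is a bounded
$\psi\in\wup(S)$, vanishing on $\{\rho\le r\}$, such that
\begin{align*}
\int_SW(\ya,A+D\psi)\,dy\le{}&\int_SW(\ya,A+Dg)\,dy+\frac cM\int_S(a^p+|Dg|^p)\,dy\\
&+ca^p\bigl(|\{\rho<2r\}|+|S\setminus S'|\bigr)+\frac{c_M}{r^p}\int_{S'}|g|^pdy .
\end{align*}
The constants do not depend on $S,S',\rho,g,r,A$.
\end{lemma}

\begin{proof}
Let $s=2^{-M}ar/M$ and $1\le j\le M$. Let $\zeta_j$ be the continuous function
of $\rho$ that increases affinely from $0$ to $1$ in the zone
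$r+(j-1)r/M<\rho<r+jr/M$ and is locally constant elsewhere. Similarly, let
$\theta_j$ be the function of $|g|$ that decreases from $1$ to $0$ in the zone
$2^{j-1}s<|g|<2^js$. Then $\psi_j=\zeta_j\theta_jg$ is bounded and
$|D\psi_j|\le3|Dg|+a$.

Let $S_j$ be the union of the two zones. Each point lies in at most two of the
sets $S_j$, so for some $j$ the energy of $\psi_j$ on $S_j$ is at most
$\frac cM\int_S(a^p+|Dg|^p)$. At almost every other point, either $D\psi_j=Dg$,
or $D\psi_j=0$ and the point lies in $\{\rho<2r\}\cup\{|g|>s\}$. Finally,
$a^p|S'\cap\{|g|>s\}|\le(2^MM/r)^p\int_{S'}|g|^p$.
\end{proof}

\section{The limit energy density}
\subsection{Energies of cylindrical domains}
For an open set $E\subset\T$ let $\wup_\#(E\times\R)$ be the vector space of all
$\psi\in\wup_\loc(E\times\R)$ which are $k\Z^n$-periodic for some $k\in\N$ and
satisfy $\av{\chi_E(|\psi|^p+|D\psi|^p)}<+\infty$. We define
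\begin{equation}\label{WE}
W_E(A)=\inf\bigl\{\av{\chi_E(\ya)W(\ya,A+D\psi)}:\ \psi\in\wup_\#(E\times\R)\bigr\}.
\end{equation}

\begin{proposition}\label{basic}
{\rm(i)} $W_E$ is increasing in $E$, it is the sum of the $W_C$ over the
components $C$ of $E$, and $0\le W_E(A)\le\beta|E|(1+|A|^p)$.

{\rm(ii)} For $\sigma>0$ and $0\le\lambda\le1$, with constants independent of
$E$,
\begin{gather*}
W_E(A)\le(1+\sigma)W_E(B)+|E|(\sigma+c_\sigma|A-B|^p),\\
W_E(\lambda A+(1-\lambda)B+G)\le c\bigl(W_E(A)+W_E(B)+|E|(1+|G|^p)\bigr).
\end{gather*}

{\rm(iii)} If $C$ is connected, then $W_C(A)=W_C(A\pi_C)$ and
$|A\pi_C|^p\le c_C(1+W_C(A))$.
\end{proposition}

\begin{proof}
(i) Test functions can be restricted to subsets. Conversely, we may use almost
optimal functions on finitely many components and $0$ on the others.

(ii) The first inequality follows from \eqref{cont}. For the second take a
convex combination of test functions and use \eqref{growth}.

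(iii) For the equality, add $\pm\overline A\vartheta_M(\ya)$ to a test function
and use \eqref{theta} with $V=V_C$. Next, let $l\in L_C$ and let
$B\subset\subset Z_C$ be a ball. By Poincar\'e's inequality there is
$K\subset\subset Z_C$ such that
$|\int_{B+l}v-\int_Bv|^p\le c\int_K|Dv|^p$ for all $v$. We apply this to the
integer translates of $Ay+\psi$ and average. By Jensen's inequality we get
$|Al|^p\le c\av{\chi_C|A+D\psi|^p}$. It remains to let $l$ run through a basis
of $L_C$.
\end{proof}

By (iii), $W_C(\F+Dw)$ makes sense as soon as $w$ has derivatives in the
directions of $H_C$. In that case $Dw$ stands for the gradient along $H_C$,
extended by $0$ on $H_C^\perp$.

\begin{remark}
The density $W^t_{\rm hom}$ of \cite{AB} is defined as $W_{E_t}$, but with test
functions that are Sobolev on the whole space. So $W_{E_t}\le W^t_{\rm hom}$,
with equality if $E_t$ is Lipschitz. A cut-off argument gives
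$W^s_{\rm hom}\le W_{E_t}$ if $\overline{E_s}\subset E_t$. By monotonicity, for
continuous $f$ the two densities therefore agree for almost all $t$. For
discontinuous $f$, definition \eqref{WE} allows jumps across slits, as the energy
\eqref{int1} does.
\end{remark}

\subsection{Branched fields}
\begin{definition}\label{bf}
A \emph{branched field} is a Borel map $y\mapsto\phi^y$ from $\T$ to
$\wup_\loc(\R^d\times[-1,1])$ such that

(i) it takes finitely many values, all of which are $T\Z^d$-periodic in $\xa$
for the same $T>0$;

(ii) if $0<t<1$ and $y,y'$ lie in the same component of $E_t$, then
$\phi^y=\phi^{y'}$ on $\R^d\times(-t,t)$.

For $C\in\CC_t$ we write $\phi^C$ for $\phi^y$, where $y\in C$, and we set
\begin{equation}\label{Wt}
\II(\F,\phi)=\int_{-1}^1\sum_{C\in\CC_t}\av{W_C(\F+D\phi^C)}\,dt,\qquad
\Wt(\F)=\inf_\phi\II(\F,\phi).
\end{equation}
\end{definition}

Two points of $C\in\CC_t$ are joined by a path in $E_s$ for some $s>|t|$. Hence
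the corresponding functions agree near height $t$, and the choice of $y\in C$
is immaterial. To see that the integrand is measurable, label each component by
the first point of a fixed dense sequence $(y_j)$ that it contains. The values
of $|t|$ for which $y_j$ is a label form an interval, on which the density $W_C$
of the component containing $y_j$ is monotone in $|t|$.

By Proposition \ref{basic}, $\Wt$ is continuous, satisfies
$0\le\Wt(\F)\le2\beta(1+|\F|^p)$, and depends only on the restriction of $\F$ to
\begin{equation}\label{V}
V=\sum_{C\in\CC_0}V_C .
\end{equation}
We have $V=\R^d$ if $\{f>0\}$ is a connected subset of $\R^d$, in particular if
$\min f>0$.

\begin{remark}\label{smooth}
In \eqref{Wt} it suffices to consider fields with values in
$C^1(\R^d\times[-1,1])$. Indeed, condition (ii) amounts to finitely many
identities between values of $\phi$, each on a slab $|x_n|<t_j$ with $t_j>0$.
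They are preserved if we replace $x_n$ by $x_n/(1+\sigma)$ and then mollify at a
scale smaller than $\sigma\min t_j$. Moreover, $\II$ is continuous under strong
$\wup$-convergence of the values, by Proposition \ref{basic}(ii).
\end{remark}

We now construct deformations from branched fields. On the scale of its
thickness the film is the set
$$P_\eta=\{x\in\R^n:\ |x_n|<f(\xa/\eta)\},\qquad\eta=\delta/\e .$$

\begin{proposition}\label{upper}
Given $\F$ and $\sigma>0$, there are $T,c_0>0$ and $v_\eta\in\wup_\loc(P_\eta)$
such that, for all small $\eta$ and all cubes $Q$ of the grid $T\Z^d$,
$$\int_{P_\eta\cap(Q\times\R)}W\Bigl(\frac\xa\eta,\F+Dv_\eta\Bigr)dx\le T^d(\Wt(\F)+\sigma),
\qquad\int_{P_\eta\cap(Q\times\R)}|v_\eta|^pdx\le c_0 .$$
\end{proposition}

\begin{proof}
Let $\phi$ be a $C^1$ branched field of period $T$ with
$\II(\F,\phi)<\Wt(\F)+\sigma/2$. The function
$G(x)=\sum_{C\in\CC_{x_n}}W_C(\F+D\phi^C(x))$ is bounded, and its integral over
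$(0,T)^d\times(-1,1)$ is $T^d\II(\F,\phi)$.

Consider those cubes $q$ of a grid of side $r$ in $\R^n$ which lie in
$(0,T)^d\times(0,1)$ or in $(0,T)^d\times(-1,0)$. Let $x^q$ be the centre of the
face of $q$ closest to $\{x_n=0\}$. Averaging over the translations of the grid,
we find one for which $\sum_qr^nG(x^q)\le T^d\II(\F,\phi)$. Put
$E^q=E_{x_n^q}$. As in Proposition \ref{basic}(i), there are
$\psi_q\in\wup_\#(E^q\times\R)$ with
$$\av{\chi_{E^q}W(\ya,\F+D\phi^{\ya}(x^q)+D\psi_q)}\le G(x^q)+\sigma/8 .$$
Let $\theta_q\in C_c^\infty(q;[0,1])$ be extended $T$-periodically in $\xa$, and
set
$$v_\eta(x)=\phi^{\xa/\eta}(x)+\eta\sum_q\theta_q(x)\psi_q(x/\eta).$$
By Definition \ref{bf}(ii), the first term coincides locally in $P_\eta$ with one
of the values of $\phi$. The second is well defined, since $\xa/\eta\in E^q$
whenever $x\in P_\eta$ and $\theta_q(x)\ne0$.

By the Riemann--Lebesgue lemma, as $\eta\to0$ the energy over $Q$ is at most
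$T^d(\II(\F,\phi)+\sigma/4)+o(1)$, uniformly in $Q$, up to three errors. They
come from the region not covered by the cubes, from the oscillation of $D\phi^y$
on each cube, and from the sets $q\cap\{\theta_q<1\}$. The means
$\av{\chi_{E^q}|D\psi_q|^p}$ are bounded independently of $r$. So by
\eqref{growth} and \eqref{lip} the errors are arbitrarily small if $r$ is small
and $\theta_q=1$ on most of $q$. The $\lp$ bound is clear.
\end{proof}

\section{Separation of scales}
In this section $\F$ is fixed, and constants may depend on it. We set
\begin{equation}\label{Weta}
G_\eta(v)=\int_{-1}^1\Bigl\langle\chi_{P_\eta}W\Bigl(\frac\xa\eta,\F+Dv\Bigr)\Bigr\rangle dt,
\qquad W^\eta(\F)=\inf_vG_\eta(v).
\end{equation}
The infimum is over all $v$ which are $k\eta\Z^d$-periodic in $\xa$ for some
$k\in\N$ and of class $\wup$ on bounded open subsets of $P_\eta$. Our aim is the
inequality
\begin{equation}\label{sep}
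\liminf_{\eta\to0}W^\eta(\F)\ge\Wt(\F).
\end{equation}
There is no bound on the period $k\eta$, so all estimates must be uniform in it.
In Section 4.1 we find a scale at which a given function is almost affine. In
Section 4.2 we use it to bound from below the energy on a single lift. In
Section 4.3 we assemble the lifts into a branched field, assuming that the
positive values of $f$ stay away from $0$. This assumption is removed in
Section 4.4.

\subsection{An auxiliary result. Choice of the intermediate scale}
The proof of the next lemma is the usual increment argument for martingales in
uniformly convex spaces (cf.\ Pisier \cite{Ps}). We write
$\|g\|=\av{|g|^p}^{1/p}$, and $\varrho_s$ for a standard mollifier supported in
the ball of radius $s$.

\begin{lemma}\label{scale}
Given $q\in\N$ and $\kappa,R_0>0$, there is $R_1$ with the following property.
For every $U\in\wup_\loc(\R^q)$ with an integer period there are an integer
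$R\in[R_0,R_1]$, a function $w=U*\varrho_s$ with $s\le R$, and a periodic
function $\ell$, such that on each cube of the grid $R\Z^q$ the function $\ell$
is affine, its gradient $\nabla\ell$ is the mean of $DU$, and
$$\|Dw-\nabla\ell\|+R^{-1}\|U-\ell\|\le\kappa\|DU\| .$$
\end{lemma}

\begin{proof}
We may assume that $g=DU$ has norm $1$. Fix an integer $M\ge2$, and let $g_j$ be
obtained by averaging $g$ on the cubes of the grid $M^{2j}\Z^q$. Averaging is a
contraction, so
$$\|g_{j+1}\|\le\|(g_j+g_{j+1})/2\|\le\|g_j\|\le1 .$$
If $\|g_j-g_{j+1}\|\ge1/M$, then $\|g_j\|\ge1/(2M)$, and the uniform convexity
of $\lp$ gives $\|g_{j+1}\|\le(1-\theta)\|g_j\|$, with $\theta=\theta(M,p)>0$.
This can happen for at most $2M/\theta$ indices. Hence there is $j$, bounded in
terms of $M$, $p$ and $R_0$, with $M^{2j}\ge R_0$ and $\|g_j-g_{j+1}\|<1/M$.

Let $s=M^{2j+1}$ and $R=M^{2j+2}$. Since $g-g_j$ has mean zero on the cubes of
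side $s/M$, we have $\|(g-g_j)*\varrho_s\|\le c/M$. The function
$g_{j+1}*\varrho_s-g_{j+1}$ vanishes at distance larger than $R/M$ from the faces
of the grid $R\Z^q$. Elsewhere it is bounded by a multiple of the sum of the
values of $|g_{j+1}|$ on the adjacent cubes, so its norm is at most $cM^{-1/p}$.
Therefore $\|Dw-g_{j+1}\|\le cM^{-1/p}$.

On each cube of side $R$ let $\ell$ have gradient $g_{j+1}$ and the same mean as
$w$. Then $\|w-\ell\|\le cRM^{-1/p}$ by Poincar\'e's inequality, while
$\|U-w\|\le R/M$. It suffices to take $M$ large.
\end{proof}

\subsection{Coarse graining on cylindrical domains}
We fix a connected open set $C\subset\T$, a lift $\hat C$ and a ball
$B_C\subset\subset Z_C$. In this subsection we drop the subscript $C$ from
$Z,Y,L,H,B,\pi$.

\begin{proposition}\label{coarse}
There is a constant $c_C$, and for every $\kappa>0$ a number $R_2$, with the
following property. If $u\in\wup_\loc(Z)$ is $kL$-periodic for some $k\in\N$ and
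$[|Du|^p]<+\infty$, then there is $w\in\wup_\loc(H)$, invariant under all
translations in $L$ that leave $u$ invariant, such that

{\rm(i)} $\av{|Dw|^p}\le c_C[|Du|^p]$;

{\rm(ii)} $w(\xi)$ is a convex combination of the means of $u$ on the balls
$B+l$, with $l\in L$ and $|l-\xi|\le R_2$;

{\rm(iii)} if $I\subset\R$ is a union of intervals with an integer period, and
$I'$ is its $R_2$-neighbourhood, then
$$\av{\chi_I(y_n)W_C(\F+Dw)}\le[\chi_{I'}(y_n)W(\ya,\F+Du)]+\kappa(1+[|Du|^p]).$$
\end{proposition}

\begin{proof}
For $l\in L$ let $U(l)$ be the mean of $u$ on $B+l$, and extend $U$ to $H=\R^q$
by multilinear interpolation. For every compact set $K\subset Z$, Poincar\'e's
inequality gives
\begin{equation}\label{interp}
\av{|DU|^p}\le c_C[|Du|^p],\qquad[\chi_{K+L}|u-U\circ\pi|^p]\le c_K[|Du|^p].
\end{equation}
Let $R,w,\ell$ be given by Lemma \ref{scale}, with parameters $\kappa'$ and
$R_0$ to be chosen. Then (i) and (ii) hold, and by \eqref{interp}
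\begin{equation}\label{close}
R^{-p}[\chi_{K+L}|u-\ell\circ\pi|^p]\le c_K(R_0^{-p}+\kappa'^p)[|Du|^p].
\end{equation}

Let $Q$ be an open cube of the grid $R\Z^q$, and let $M\le R_0$. We apply
Lemma \ref{cut} with
\begin{gather*}
S=Z\cap\pi^{-1}(Q),\qquad S'=S\cap(K+L),\qquad\rho(y)=\dist(\pi y,\partial Q),\\
r=R/M,\qquad g=u-\ell\circ\pi,\qquad A=\F+\nabla\ell|_Q .
\end{gather*}
Note that $|S|=R^q|C|$ and $|S\setminus S'|=R^q|Y\setminus(K+L)|$, and that
$\{\rho<2r\}$ is covered by $c_CR^q/M$ translates of $Y$.

The resulting function $\psi$ extends $RL$-periodically to $Z$. Choose a lattice
$\Gamma$ such that $\Gamma\oplus\Lambda_C$ has finite index in $\Z^d$, and a set
$\Sigma$ of representatives of its cosets. Each lift of $C$ is $\hat C+z$ for
exactly one $z\in\Sigma+\Gamma$. Setting $\psi(y+z)=\psi(y)$ for these $z$ and
$y\in Z$, we obtain an element of $\wup_\#(C\times\R)$. Hence, by
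\eqref{unfold},
$$R^qW_C(A)\le\int_SW(\ya,A+D\psi)\,dy .$$
We insert the estimate of Lemma \ref{cut} and average over the cubes, retaining
only those that meet $\{y_n\in I\}$. By \eqref{interp} and \eqref{close} we get
\begin{multline*}
\av{\chi_IW_C(\F+\nabla\ell)}\le[\chi_{I'}W(\ya,\F+Du)]\\
+\Bigl(\frac{c_C}M+c_C|Y\setminus(K+L)|+c_{M,K}(R_0^{-p}+\kappa'^p)\Bigr)(1+[|Du|^p]).
\end{multline*}
By Proposition \ref{basic}(ii) we may replace $\nabla\ell$ by $Dw$, with a
further error $c_C(\sigma+c_\sigma\kappa'^p)(1+[|Du|^p])$. We obtain (iii) by
choosing first $\sigma$, $M$ and $K$, and then $R_0$ and $\kappa'$.
\end{proof}

\subsection{Construction of a branched field}
\begin{proposition}\label{gap}
If $f$ takes no values in $(0,a]$ for some $a\in(0,1)$, then \eqref{sep} holds.
\end{proposition}

\begin{proof}
Fix $\sigma$ with $1/\sigma\in\N$, then $h=1/N\le\sigma a/3$ with $N\in\N$, and
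put $\tau=\sigma h/3$. Let $v$ be admissible in \eqref{Weta}, with period $k\eta$
and $G_\eta(v)\le G_\eta(0)\le c$. We show that
\begin{equation}\label{goal}
\Wt(\F)\le G_\eta(v)+c\sigma
\end{equation}
for $\eta$ below a threshold which does not depend on $v$ or $k$.

\smallskip
\emph{Step 1: dilation.} Let $v'(x)=v(\xa,x_n/(1+\sigma))$, and let $\mu(t)$ be
the mean at height $t$ of $W(\xa/\eta,\F+Dv')$, extended by $0$ outside the
domain of $v'$. By \eqref{growth} and \eqref{lip},
\begin{equation}\label{mu}
\int_\R\mu\,dt\le G_\eta(v)+c\sigma\le c .
\end{equation}
On $E_{ih}$ we have $(1+\sigma)f>ih+\sigma a$. So $v'$ is defined whenever
$\xa/\eta\in E_{ih}$ and $|x_n|\le(i+3)h$.

For $0\le i<N$ we call the elements of $\CC_{ih}$ the \emph{nodes of generation
$i$}; nodes of different generations are regarded as distinct. The \emph{parent}
$C^*$ of a node $C$ is the node of the previous generation that contains it. The
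nodes of generation $0$ have as parent an additional \emph{root} $\T$. We choose
the lifts so that $\hat C\subset\hat C^*$, and we denote by $\mu_C$ the
contribution to $\mu$ of the set $\{\xa/\eta\in C\}$.

\smallskip
\emph{Step 2: selection of lifts.} The deformations of different lifts of a node
are unrelated. We therefore assign to each $y\in\R^d$ a lift $\hat C+z_C(y)$ and
a coordinate $\xi_C(y)\in V_C$ along it, consistently with the parent.

For the root let $z_\T=0$ and $\xi_\T(y)=y$. For a node $C$ choose a lattice
$\Gamma_C$ such that $\Gamma_C\oplus\Lambda_C$ has finite index in
$\Lambda_{C^*}$, a basis of $\Gamma_C$, and a set $\Sigma_C$ of representatives
of the cosets. Let $\zeta_C\in\Sigma_C$ be independent, uniformly distributed
random variables, and let $\EE$ denote expectation. We define recursively
\begin{gather*}
\xi_{C^*}(y)=y'+\xi_C(y),\quad\text{with }y'\in{\rm span}\,\Gamma_C,\ \ \xi_C(y)\in V_C,\\
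z_C(y)=z_{C^*}(y)+\zeta_C+\lfloor y'\rfloor ,
\end{gather*}
where $\lfloor y'\rfloor\in\Gamma_C$ is the integer part in the chosen basis.
Then $\xi_C$ is a linear projection onto $V_C$, the map $z_C$ is invariant under
translations in $V_C$, and
\begin{equation}\label{consist}
z_C(y)-z_{C^*}(y)\in\Lambda_{C^*},\qquad|z_C(y)+\xi_C(y)-y|\le c_C .
\end{equation}
Moreover, if $\varphi:\Z^d\to\R$ is periodic and $\Lambda_C$-invariant, then
\begin{equation}\label{equi}
\EE\av{\varphi\circ z_C}=\text{mean of $\varphi$ over }\Z^d .
\end{equation}
Indeed, $\Sigma_C+\Gamma_C$ is a set of representatives of
$\Lambda_{C^*}/\Lambda_C$. Averaging in $\zeta_C$ and along $V_{C^*}$ therefore
turns $\varphi\circ z_C$ into $\varphi^*\circ z_{C^*}$, where $\varphi^*(z)$ is
the mean of $\varphi$ on $z+\Lambda_{C^*}$. So \eqref{equi} follows by induction.

\smallskip
\emph{Step 3: the function attached to a node.} Let $\kappa>0$, let $C$ be a
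node of generation $i$, and let $b$ be the largest multiple of $\eta$ not
exceeding $(i+3)h$. We restrict $v'(\eta y)/\eta$ to $C\times(-b/\eta,b/\eta)$
and extend it by reflections to a function $u_C\in\wup_\#(C\times\R)$, of period
$4b/\eta$ in $y_n$. For each $z\in\Z^d/k\Z^d$ let $w_C^z$ be given by
Proposition \ref{coarse}, applied to $u_C(\cdot+z)$ on $Z_C$. Set
$$w_C(\eta y)=\eta\,w_C^{z_C(\ya)}(\xi_C(\ya),y_n).$$
As a function of $\ya$ this is invariant under $k\Lambda_C$, and under
$k\Gamma_{C'}$ for $C'=C$ and for all the ancestors $C'$ of $C$ other than the
root. Hence it has an integer period. It may jump in the directions transversal
to $H_C$, but its derivatives along $H_C$ belong to $\lp_\loc$.

We average (i) and (iii) of Proposition \ref{coarse} by means of \eqref{equi}
and \eqref{unfold}. For small $\eta$ this gives
\begin{gather}
\EE\int_{-1}^1\av{|Dw_C|^p}\,dt\le c_{C,h},\label{n1}\\
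\EE\int_I\av{W_C(\F+Dw_C)}\,dt\le\int_{I^+}\mu_C\,dt+c\kappa .\label{n2}
\end{gather}
The constant $c_{C,h}$ is independent of $\kappa$. In \eqref{n2}, $I$ is any
interval contained in $\{|t|<(i+2)h\}$ and $I^+$ is its $\tau/3$-neighbourhood;
we have applied (iii) to the set $(I+4b\Z)/\eta$ and multiplied by $4b$.

For $i\ge1$ and small $\eta$ we also have
\begin{equation}\label{n3}
\int_{\{|t|<(i+1)h\}}\av{|w_C-w_{C^*}|^p}\,dt\le c_{C,\kappa}\,\eta^p .
\end{equation}
To see this, let $|\eta y_n|<(i+1)h$. By Proposition \ref{coarse}(ii), both
$w_C(\eta y)$ and $w_{C^*}(\eta y)$ are convex combinations of means of
$v'(\eta\,\cdot)$ on certain balls. By \eqref{consist} these balls are at bounded
distance from $y$, and all lie in the \emph{same} cylinder
$Z_{C^*}+z_{C^*}(\ya)$. Up to one integer translation, they belong to a fixed
finite family of balls compactly contained in $Z_{C^*}$. By Poincar\'e's
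inequality, $|w_C-w_{C^*}|^p(\eta y)$ is then bounded by $c_{C,\kappa}\eta^p$
times the integral of $\chi_{C^*}|Dv'(\eta\,\cdot)|^p$ on a ball of fixed radius
about $y$. Integration gives \eqref{n3}.

\smallskip
\emph{Step 4: reduction to finitely many nodes.} We keep only finitely many
nodes, each together with its parent. The root is kept, with $w_\T=0$. For all
nodes that are not kept we redefine recursively $w_C=w_{C^*}$.

Let $C$ be kept, and let $r_C$ be the total measure of its discarded children.
In any one generation, the discarded nodes that inherit $w_C$ have total measure
at most $r_C$. By Proposition \ref{basic}(i),(iii) and \eqref{n1}, their expected
energy on $(-1,1)$ is at most $c\,r_C(1+c_{C,h})$. Proceeding one generation at a
time, we choose the kept nodes so that the sum of these numbers is at most
$\sigma h$. This choice does not depend on $\kappa$, $\eta$ or $v$. We then fix
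$\kappa$ so small that the errors in \eqref{n2}, summed over the kept nodes, are
at most $\sigma h$. Thus, for small $\eta$,
\begin{equation}\label{gen}
\EE\sum_{C\in\CC_{ih}}\int_I\av{W_C(\F+Dw_C)}\,dt\le\int_{I^+}\mu\,dt+2\sigma h
\end{equation}
for all $i$ and all intervals $I\subset(-1,1)\cap\{|t|<(i+2)h\}$.

\smallskip
\emph{Step 5: gluing.} The sets
$\Delta_j=\{t:|t|\in h\Z+(3j\tau,3(j+1)\tau)\}$, $0\le j<1/\sigma$, are
disjoint. So for one of them $\int_{\Delta_j}\mu\,dt\le c\sigma$. With this $j$
let
$$\Theta_i=\{t:\ (3j+1)\tau<|t|-ih<(3j+2)\tau\},\qquad1\le i<N .$$
Let $\lambda_0,\dots,\lambda_{N-1}$ be the even, piecewise affine partition of
unity on $(-1,1)$ in which $\lambda_0(0)=1$, the weight passes affinely from
$\lambda_{i-1}$ to $\lambda_i$ across $\Theta_i$, and all the $\lambda_i$ are
locally constant elsewhere. Then $\lambda_i$ vanishes outside
$\{ih\le|t|<(i+2)h\}$. Denoting by $C_i(y)$ the node of generation $i$ which
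contains $y$, we set
$$\phi^y(x)=\sum_{i:\ y\in E_{ih}}\lambda_i(x_n)\,w_{C_i(y)}(x).$$
This map takes finitely many values, with a common period, and satisfies
Definition \ref{bf}(ii).

Where $\lambda_i(t)=1$, Proposition \ref{basic}(i) shows that the integrand of
$\II(\F,\phi)$ is at most $\sum_{C\in\CC_{ih}}\av{W_C(\F+Dw_C)}$. These heights
form at most $2N$ intervals, whose $\tau/3$-neighbourhoods are disjoint. By
\eqref{gen} their expected contribution is at most $\int\mu\,dt+4\sigma$.

For $t\in\Theta_i$, Proposition \ref{basic}(i),(ii) bounds the integrand by $c$
times
$$1+\sum_{C\in\CC_{ih}}\av{W_C(\F+Dw_C)+\tau^{-p}|w_C-w_{C^*}|^p}
+\sum_{C\in\CC_{(i-1)h}}\av{W_C(\F+Dw_C)} .$$
The sets $\Theta_i$ have total length at most $\sigma$, and their
$\tau/3$-neighbourhoods are disjoint subsets of $\Delta_j$. By \eqref{gen} and
\eqref{n3}, their expected contribution is at most $c\sigma+O(\eta^p)$, uniformly
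in $v$.

By \eqref{mu}, for small $\eta$ some choice of the $\zeta_C$ gives
$\II(\F,\phi)\le G_\eta(v)+c\sigma$. Finally we mollify $\phi$ in $\xa$, which
produces a branched field. The mollifications of $w_C$ converge in $\lp_\loc$
together with their derivatives along $H_C$, so the energies converge by
Proposition \ref{basic}(ii),(iii). This proves \eqref{goal}.
\end{proof}

\subsection{The general case}
\begin{theorem}\label{lower}
Inequality \eqref{sep} holds for every profile $f$.
\end{theorem}

\begin{proof}
Proposition \ref{gap} applies to $f_a=f\chi_{\{f>a\}}$, and $W^\eta$ is
increasing with respect to the profile. Denote by $\II_a$ and $\Wt_a$ the
quantities \eqref{Wt} for $f_a$. It suffices to prove that
$\Wt(\F)\le\liminf_{a\to0}\Wt_a(\F)$.

Fix $\sigma>0$ and a finite family $\mathcal F\subset\CC_0$ which covers $E_0$
up to a set of measure less than $\sigma$. For $C\in\mathcal F$ fix $y_C\in C$,
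and let $C(t)$ be the component of $E_t$ containing $y_C$. As $t\downarrow0$ the
sets $C(t)$ increase to $C$. Since $\Lambda_C$ is finitely generated, there is
$t_*>0$ with $\Lambda_{C(t_*)}=\Lambda_C$ for all $C\in\mathcal F$.

Let $M\ge2$ be an integer, $0<b_0<t_*$ and $a<b_0M^{-M}$. Let $\phi$ be a
branched field for $f_a$ with $\II_a(\F,\phi)\le\II_a(\F,0)$, and let $g(t)$ be
the mean at height $t$ of $\sum_{C\in\mathcal F}|D\phi^{y_C}\pi_C|^p$. By
Proposition \ref{basic}(i),(iii), applied to $C(t_*)$, we have
$\int_{-t_*}^{t_*}g\,dt\le c_\sigma$, with $c_\sigma$ independent of $a$, $b_0$
and $M$. Hence for some $b=b_0M^{-j}$ with $0\le j<M$,
$$\int_{\{b/M<|t|<b\}}g\,dt\le c_\sigma/M .$$

Let $r^+$ and $r^-$ be the increasing affine maps of $(-b,b)$ onto $(b/M,b)$ and
$(-b,-b/M)$; their slopes lie in $[1/4,1/2]$. Put
$\phi^\pm_C(x)=\phi^{y_C}(\xa,r^\pm(x_n))$, and define
$$\psi_C=\frac{b+x_n}{2b}\,\phi_C^++\frac{b-x_n}{2b}\,\phi_C^-\ \text{ if }|x_n|<b,\qquad
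\psi_C=\phi^{y_C}\ \text{ if }b\le|x_n|\le t_* .$$
We extend $\psi_C$ to $|x_n|\le1$ by reflections. At every height $|t|<b$,
H\"older's inequality gives
$$\av{|\phi_C^+-\phi_C^-|^p}\le\Bigl(\int_{-b}^bg^{1/p}ds\Bigr)^p
\le c_\sigma b^{p-1}(M^{-1}+M^{1-p}).$$
Therefore
$$\int_{-b}^b\av{|D\psi_C\pi_C|^p}\,dt\le c_\sigma(M^{-1}+M^{1-p}),\qquad
\int_{-1}^1\av{|D\psi_C\pi_C|^p}\,dt\le c_\sigma .$$

For $y\in C(b)$ let $\tilde\phi^y$ equal $\psi_C$ on $|x_n|<b$ and $\phi^y$
elsewhere. The traces match, because $\phi^y=\phi^{y_C}$ on $|x_n|<b$. For
$y\in C\setminus C(b)$ let $\tilde\phi^y=\psi_C$, and outside the sets of
$\mathcal F$ let $\tilde\phi^y=0$. This is a branched field for $f$. Since $f$
and $f_a$ have the same superlevel sets for $|t|>b$,
$$\II(\F,\tilde\phi)\le\II_a(\F,\phi)+c\sigma
+c_\sigma\Bigl(b_0+M^{-1}+M^{1-p}+\sum_{C\in\mathcal F}|C\setminus C(b_0)|\Bigr).$$
We take the infimum in $\phi$ and let $a\to0$, then $b_0\to0$ and
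$M\to+\infty$, and finally $\sigma\to0$.
\end{proof}

\section{The thin-film limit}
Let $\omega\subset\R^d$ be a bounded open set with Lipschitz boundary, and let
$\Omega=\omega\times(-1,1)$. With $V$ as in \eqref{V}, we denote by
$\wup_V(\omega)$ the space of all $u\in\lp(\omega)$ whose derivatives in the
directions of $V$ belong to $\lp(\omega)$. The gradient along $V$, extended by
$0$ on $V^\perp$, is $D_Vu$. If $\{f>0\}$ is a connected subset of $\R^d$, these
are just $\wup(\omega)$ and $D_\alpha u$.

\begin{theorem}\label{main}
Let $f:\R^{n-1}\to[0,1]$ be $1$-periodic and lower semicontinuous with
$\sup f=1$. Let $W\ge0$ be a Carath\'eodory function, $1$-periodic in the first
variable, satisfying \eqref{growth} with $1<p<+\infty$. Let $\delta=\delta(\e)>0$
satisfy $\delta/\e\to0$, let $\Omega_\e$ be as in \eqref{int1}, and define on
$\lp(\Omega)$
$$J_\e(u)=\begin{cases}\displaystyle
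\int_{\Omega_\e}W\Bigl(\frac\xa\delta,D_\alpha u\Big|\frac1\e D_nu\Bigr)dx
&\text{if }u|_{\Omega_\e}\in\wup(\Omega_\e),\\
+\infty&\text{otherwise.}\end{cases}$$
Then, as $\e\to0$, the functionals $J_\e$ $\Gamma$-converge in $\lp(\Omega)$ to
$$J(u)=\begin{cases}\displaystyle
\int_\omega\Wt(D_Vu)\,d\xa&\text{if }D_nu=0\text{ and }u\in\wup_V(\omega),\\
+\infty&\text{otherwise,}\end{cases}$$
where $\Wt$ is given by \eqref{Wt}.
\end{theorem}

\subsection{Proof of the theorem}
We write $\eta=\delta/\e$, and $J_\e(u,Q)$ for the energy in $Q\times(-1,1)$.

\smallskip
\emph{Step 1: the domain of the limit.} Let $u_\e\to u$ in $\lp(\Omega)$ along a
sequence $\e\to0$, with $J_\e(u_\e)$ bounded. Let $0<s<1$. On the set where
$\xa/\delta\in E_s$ and $|x_n|<s$, the function $u_\e$ differs from its mean over
$|x_n|<s$ by $O(\e)$ in $\lp$. Since $\chi_{E_s}(\cdot/\delta)$ converges
weakly$^*$ to $|E_s|>0$, we obtain $D_nu=0$.

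Let $C\in\CC_0$ and $\lambda\in\Lambda_C$, and let $B\subset\subset\hat C$ be a
small ball. There is $K\subset\subset\hat C$ such that
$\int_B|v(y+\lambda)-v(y)|^pdy\le c\int_K|Dv|^pdy$ for all $v$, and
$K\subset E_s$ for some $s>0$. We rescale, sum over the translates of $B$, and
use the triangle inequality. For $\omega'\subset\subset\omega$, $j\in\N$ and
$j\delta$ small this gives
$$\bigl\|\chi_{B+\Z^d}(\xa/\delta)\bigl(u_\e(\cdot+j\delta\lambda)-u_\e\bigr)\bigr\|_{\lp(\omega'\times(-s,s))}\le cj\delta .$$
Letting $j\delta\to r$, we get $\|u(\cdot+r\lambda)-u\|_{\lp(\omega')}\le cr$,
with $c$ independent of $\omega'$ and $r$. The vectors $\lambda$ span $V$, so
$u\in\wup_V(\omega)$.

\smallskip
\emph{Step 2: the lower bound.} Let $u_\e$ and $u$ be as above. Consider a grid
of cubes of side $r$, each edge of which is parallel to $V$ or to $V^\perp$. Let
$Q\subset\subset\omega$ be one of these cubes, and let $\F_Q$ be the mean of
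$D_Vu$ on $Q$. By Poincar\'e's inequality on the slices parallel to $V$, and by
density, there is a smooth Lipschitz function $g$ on $\R^d$, constant along $V$,
such that
$$r^{-p}\int_Q|u-\F_Q\xa-g|^pd\xa\le c\,\epsilon_Q,\qquad
\epsilon_Q:=\int_Q|D_Vu-\F_Q|^pd\xa+r|Q| .$$
Let $\vartheta$ be the function in \eqref{theta} for $E=E_0$ and
$M=\delta^{-1/2}$, and put $g_\e(\xa)=g(\xa-\delta\vartheta(\xa/\delta))$. Since
$Dg=Dg\,\pi^\perp$, both $g_\e-g$ and $Dg_\e$ tend to $0$ in the norm of
$\lp(Q\cap\delta E_0)$.

Now fix $M\in\N$. We apply Lemma \ref{cut} to the integrand $W(\xa/\eta,\cdot)$
and to the function $\e^{-1}(u_\e-\F_Q\xa-g_\e)(\e\xa,x_n)$, with
$$S=S'=P_\eta\cap(\e^{-1}Q\times\R),\qquad
\rho=\dist(\xa,\partial(\e^{-1}Q)),\qquad A=\F_Q,$$
and with $r/(M\e)$ in the place of $r$. The resulting function $\psi$ satisfies
$$|Q|\,W^\eta(\F_Q)\le\e^d\int_SW(\xa/\eta,\F_Q+D\psi)\,dx+o(1).$$
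Indeed, tile $\R^d$ by translates of $\e^{-1}Q$, and place a translate of $\psi$
in each tile, rounding the translation vectors to $\eta\Z^d$. For small $\e$ the
supports remain inside the tiles, and the energy per tile changes by
$O(\eta\e^{1-d})$. Keeping the tiles contained in $(0,k\eta)^d$, we obtain test
functions for \eqref{Weta}, and we let $k\to+\infty$.

By Theorem \ref{lower}, Lemma \ref{cut} and \eqref{lip} we conclude that, as
$\e\to0$,
$$|Q|\,\Wt(\F_Q)\le\Bigl(1+\frac cM\Bigr)J_\e(u_\e,Q)
+\frac cM|Q|(1+|\F_Q|^p)+c_M\epsilon_Q+o(1),$$
with constants independent of $Q$ and $r$. We sum over $Q$ and let $\e\to0$. As
$r\to0$ we have $\sum_Q\F_Q\chi_Q\to D_Vu$ in $\lp(\omega)$ and
$\sum_Q\epsilon_Q\to0$. Letting finally $M\to+\infty$, we obtain
$J(u)\le\liminf J_\e(u_\e)$.

\smallskip
\emph{Step 3: the upper bound.} Since $\omega$ is Lipschitz, the usual argument
by translation and mollification shows that $\wup(\omega)$ is dense in
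$\wup_V(\omega)$. The functional $J$ is continuous on the latter space, and the
$\Gamma$-upper limit is lower semicontinuous. So we may assume that
$u\in\wup(\omega)$.

For the cubes $Q\subset\subset\omega$ of a grid of side $r$, let now $\F_Q$ be
the mean of $D_\alpha u$ on $Q$. Let $v^Q_\eta$ be given by
Proposition \ref{upper} for $\F_Q$ and $\sigma$, extended by $0$ outside
$P_\eta$. Let $\theta_Q\in C_c^\infty(Q;[0,1])$ equal $1$ on the concentric cube
of side $(1-\sigma)r$, and set
$$u_\e(x)=u(\xa)+\e\sum_Q\theta_Q(\xa)\,v_\eta^Q(\xa/\e,x_n).$$
Then $u_\e\to u$ in $\lp(\Omega)$, and in $\Omega_\e$
$$(D_\alpha u_\e|\e^{-1}D_nu_\e)=(D_\alpha u|0)+\sum_Q\theta_Q\,Dv_\eta^Q(\xa/\e,x_n)+o(1)
\quad\text{in }\lp .$$
By \eqref{cont}, \eqref{growth} and Proposition \ref{upper},
$\limsup J_\e(u_\e)$ is at most
$$\sum_Q\Bigl(|Q|\Wt(\F_Q)+c_\sigma\int_Q|D_\alpha u-\F_Q|^p\Bigr)
+c\int_\omega\bigl(\sigma+\chi_{\omega\setminus\bigcup Q}\bigr)(1+|D_\alpha u|^p).$$
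We let $r\to0$ and then $\sigma\to0$. \qed

\subsection{Minimum problems}
\begin{proposition}
Assume in addition that $\min f>0$, and let $\varphi\in\wup(\omega)$. Then
$$\lim_{\e\to0}\,\inf\{J_\e(u):u=\varphi\text{ near }\partial\omega\times[-1,1]\}
=\min_{u\in\varphi+\wup_0(\omega)}\int_\omega\Wt(D_\alpha u)\,d\xa .$$
After a modification outside $\Omega_\e$, almost minimizers are precompact in
$\lp(\Omega)$, and their cluster points solve the limit problem.
\end{proposition}

\begin{proof}
Let $u_\e$ be admissible with bounded energy. Its mean $\bar u_\e$ over
$|x_n|<\min f$ is bounded in $\varphi+\wup_0(\omega)$, and
$\|u_\e-\bar u_\e\|_{\lp(\Omega_\e)}\le c\e$. Setting $u_\e=\bar u_\e$ outside
$\Omega_\e$, we obtain precompactness. The rest follows from Theorem \ref{main},
since the construction of Step 3 does not change $u$ near $\partial\omega$, and
$\varphi+C_c^\infty(\omega)$ is dense in $\varphi+\wup_0(\omega)$.
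\end{proof}

\section{The two-step formula}
The density $\Wh$ in \eqref{two} is the infimum of $\II(\F,\phi)$ over the
fields that do not depend on $y$. In particular $\Wt\le\Wh$. In \cite{AB} the
periods are integers, which makes no difference, as a small horizontal dilation
makes any period rational. Also, the formula is written there on the half
$0<x_n<1$ and counted twice. This is equivalent to \eqref{two} when $W$ is convex
or even in $F_n$; for general $W$ we use the whole thickness.

\subsection{Range of validity}
\begin{proposition}\label{cvx}
If $W(y,\cdot)$ is convex, or if $m=1$, then
\begin{align}
\Wt(\F)&=2\int_0^1\sum_{C\in\CC_t}\inf_{b\in\R^m}W_C(\F|b)\,dt,\label{convex}\\
\Wh(\F)&=2\int_0^1\inf_{b\in\R^m}\sum_{C\in\CC_t}W_C(\F|b)\,dt.\label{convex2}
\end{align}
\end{proposition}

\begin{proof}
In both cases $QW$ is convex, and hence so is every $W_C$. Jensen's inequality
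gives `$\ge$' in \eqref{convex}. Conversely, let $h=1/N$. For finitely many
$C\in\CC_{ih}$, $0\le i<N$, choose an almost optimal $b_C$, and put $b_C=0$ for
the others. Let $b(y,t)=b_C$ if $y\in C\in\CC_{ih}$ and $ih\le|t|<(i+1)h$, and
$b(y,t)=0$ otherwise. Then $\phi^y(x)=\int_0^{x_n}b(y,t)\,dt$ is a branched
field. By Proposition \ref{basic}(i) it follows that $\Wt(\F)$ is at most the
left Riemann sum of step $h$ of the right-hand side of \eqref{convex}. These sums
converge, because the integrand is bounded and decreasing. Formula
\eqref{convex2}, which is the one of \cite{AB}, is proved in the same way.
\end{proof}

\begin{theorem}\label{iff}
Let $f$ be given. We have $\Wt=\Wh$ for all $W$ as in Theorem \ref{main} if and
only if $E_t$ is connected in $\T$ for every $t\in[0,1)$.
\end{theorem}

\begin{proof}
Let all $E_t$ be connected, and let $\phi$ be a branched field. One of its
finitely many values, say $\phi_*$, is taken at points where $f$ is arbitrarily
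close to $1$. We may then choose $\phi^{E_t}=\phi_*$ for all $t$, so that
$\II(\F,\phi)\ge\Wh(\F)$.

Conversely, let $E_s$ be the disjoint union of two non-empty open sets $E'$ and
$E''$. Take $W(y,F)=|\F|^p+|F_n-\chi_{E'}(y)b_0|^p$ with $b_0\ne0$, and $\F=0$.
For $t>s$ the integrand in \eqref{convex} vanishes. By Jensen's inequality on
vertical lines,
$$W_{E_t}(0|b)\ge|E_t\cap E'|\,|b-b_0|^p+|E_t\cap E''|\,|b|^p ,$$
so the integrand in \eqref{convex2} is positive for $t>s$ close to $s$. The two
integrands are ordered for all $t$, and hence $\Wt(0)<\Wh(0)$.
\end{proof}

For homogeneous materials the top of the profile may split into pillars. The
next statement covers, in particular, all profiles when $n=2$.

\begin{proposition}
Let $W=W(F)$. Assume that for some $s\in[0,1]$ the set $E_t$ is connected for
$0\le t<s$, and that $V_C=\{0\}$ for all $C\in\CC_t$ with $t>s$. Then $\Wt=\Wh$.
\end{proposition}

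\begin{proof}
Let $F^0$ minimize $W$. We always have $W_C\ge|C|W(F^0)$. By
Proposition \ref{basic}(iii), equality holds at $A$ if $V_C=\{0\}$ and
$A_n=F^0_n$. Given a $C^1$ branched field, choose as above a value $\phi_*$ which
represents it for $|t|<s$. For $\pm x_n>s$ replace $\phi_*$ by
$\phi_*(\xa,\pm s)+(x_n\mp s)F_n^0$. This single function has no more energy than
the field.
\end{proof}

\subsection{Two counterexamples}
From now on $n=3$ and $W=W(F)$. A \emph{strip} is a subset $\{s<y_1<s'\}$ of
$\T$ with $s'-s<1$. For a strip $V_C=\R e_2$.

\begin{example}\label{exconvex}
Let $m=1$ and $W(F)=F_1^2+F_2^2+(F_3-F_2)^2$. Let $C$ be a strip and $C'$ an open
disc, with disjoint closures. Let $f=1$ on $C\cup C'$ and $f=1/2$ elsewhere. Then
$$W_C(F)=|C|\bigl(F_2^2+(F_3-F_2)^2\bigr),\qquad W_{C'}(F)=\tfrac12|C'|F_3^2 .$$
Indeed, the right-hand sides are $|C|\min_{F_1}W$ and $|C'|\min_{F_1,F_2}W$. They
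are upper bounds by Proposition \ref{basic}(iii), and lower bounds by Jensen's
inequality along $H_C$ and $H_{C'}$. By Proposition \ref{cvx},
$$\Wh(\F)-\Wt(\F)=\frac{|C|\,|C'|}{2|C|+|C'|}\,F_2^2 .$$
All the hypotheses of \cite{AB}, Theorem 5.1 hold here, so that statement needs a
restriction. The proof of the lower bound there reflects test functions in $x_n$,
which preserves the energy if $W$ is even in $F_n$. For convex $W$ with this
symmetry all the infima in \eqref{convex} and \eqref{convex2} are attained at
$b=0$, and the two formulas do agree.
\end{example}

In the second example all the components at a given height have the same density
$W_C/|C|$, so that \eqref{convex} and \eqref{convex2} would agree for a convex
energy. The failure is due to the lack of convexity alone.

\begin{theorem}\label{so3}
Let $n=m=3$ and $W(F)=\dist^2(F,SO(3))$. There are profiles $f$ and $f^*$ with
positive minimum, depending only on $y_1$, which have the same $W_{E_t}$ for
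every $t$, and a matrix $\F$ such that
$$\Wt_f(\F)<\Wh(\F)=\Wt_{f^*}(\F).$$
\end{theorem}

\begin{proof}
Let $a>0$ be small and $a'=a+a^3$. Take two strips of width $a$ with disjoint
closures. Let $f=1$ on the first, $f=a'$ on the second, and $f=a$ elsewhere. Let
$f^*=1$ for $0<y_1<a$, $f^*=a'$ for $a\le y_1<2a$, and $f^*=a$ on the rest of the
period. In this proof constants do not depend on $a$ unless indicated.

\smallskip
\emph{Step 1: the cell problems.} For a $3\times2$ matrix $G$ with singular
values $s_1,s_2$ let
$$\Phi(G)=(s_1-1)_+^2+(s_2-1)_+^2 .$$
This is the squared distance from the convex set $\{G^TG\le I\}$. So $\Phi$ is
convex and $D\Phi$ is Lipschitz. We claim that $W_C(F)=|C|\Phi(F_2|F_3)$ for
every strip $C$.

The inequality `$\ge$' follows from $W(F)\ge\Phi(F_2|F_3)$ and Jensen's
inequality. For the converse we test with $k\psi(y'/k)+y_1b(y'/k)$, where
$y'=(y_2,y_3)$ and $\psi,b$ are smooth and $1$-periodic, and we let
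$k\to+\infty$. Optimizing in $b$ and $\psi$, we bound $W_C/|C|$ by the quasiconvex
envelope of $\min_{F_1}W=(s_1-1)^2+(s_2-1)^2$. This envelope is convex in each
signed singular value separately, and hence it is at most $\Phi$ (cf.\ Pipkin
\cite{Pi}).

It follows that $f$ and $f^*$ have the same $W_{E_t}$, and $\Wt_{f^*}=\Wh$ by
Theorem \ref{iff}. Write $\nabla=(D_2|D_3)$. For periodic perturbations $u,u'$ of
$\F\xa$ which agree on $|x_3|<a$, set
$$\JJ(u,u')=\frac1a\int_{-a}^a\av{W(Du)}\,dt+\int_{a<|t|<1}\av{\Phi(\nabla u)}\,dt
+\int_{a<|t|<a'}\av{\Phi(\nabla u')}\,dt .$$
Since $W_\T=QW$, the relaxation theorem in the slab $|x_3|<a$ gives
$$\Wt_f(\F)=a\inf\JJ(u,u'),\qquad\Wh(\F)=a\inf\JJ(u,u).$$

\emph{Step 2: the slab wrinkles while the walls are stretched.} Let
$e=(e_1+e_2)/\sqrt2$ and $e'=(e_2-e_1)/\sqrt2$, and define $\F$ by $\F e=2e$,
$\F e'=e'/2$. Put $\xi=\F e_2$ and $U=I+e\otimes e$, so that
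\begin{equation}\label{lengths}
1<|\xi|^2=17/8<5/2=|Ue_2|^2 .
\end{equation}
Let $g(z)=(|z|-1)_+^2$ on $\R^3$. Then $\Phi(z|z')\ge g(z)=\Phi(z|0)$. As $g$ is
convex with $2$-Lipschitz gradient,
\begin{equation}\label{coco}
g(z)\ge g(z_0)+Dg(z_0)\cdot(z-z_0)+\tfrac14|Dg(z)-Dg(z_0)|^2 .
\end{equation}
Since moreover $D^2g(\xi)>0$ and $g$ grows quadratically,
\begin{equation}\label{strict}
\begin{gathered}
|z-\xi|^2\le c\bigl(g(z)-g(\xi)-Dg(\xi)\cdot(z-\xi)\bigr),\\
\text{and hence}\quad|z-\xi|\le c\,|Dg(z)-Dg(\xi)| .
\end{gathered}
\end{equation}
Next, write $F=R+B$, where $R$ is a rotation closest to $F$. Then
$F-RU=B-Re\otimes e$, and expanding the squares we find
\begin{equation}\label{calib}
\begin{split}
W(F)-1-2e\cdot(Fe-2e)&=|B-e\otimes e|^2+|Re-e|^2\\
&\ge\tfrac12\dist^2(F,SO(3)U).
\end{split}
\end{equation}
The linear terms in \eqref{strict} and \eqref{calib} have mean zero when
evaluated at $D_2u$ and $Du$. So, with $m_a=2+2(1-a)g(\xi)$,
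\begin{equation}\label{excess}
\frac1a\int_{-a}^a\av{\dist^2(Du,SO(3)U)}\,dt+\int_a^1\av{|D_2u-\xi|^2}\,dt
\le c\bigl(\JJ(u,u)-m_a\bigr).
\end{equation}

On the other hand, let $\mathbf r$ be a smooth unit-speed curve in the plane
spanned by $e'$ and $e_3$ such that $\mathbf r(s)-se'/2$ is periodic. For
$|x_3|\le a$ set
$$u(x)=2(x\cdot e)e+\sqrt a\,\mathbf r(s)+x_3\,e\times\mathbf r'(s),\qquad
s=x\cdot e'/\sqrt a .$$
Then $Du$ is within $c\sqrt a$ of $SO(3)U$, where $W=1$. The function
$u-\F\xa$ is periodic, of size $O(\sqrt a)$, and has bounded gradient. We
interpolate it linearly to $0$ in the layers $a<|x_3|<a+\sqrt a$, and obtain
\begin{equation}\label{test}
\inf\JJ(u,u)\le m_a+c\sqrt a .
\end{equation}

\emph{Step 3: equality forces an almost affine trace.} Suppose that
$\Wt_f(\F)=\Wh(\F)$, and let $(u_j)$ be a minimizing sequence for $\JJ(u,u)$.
Then $(u_j,u_j)$ is minimizing among all pairs. For large $j$ the left-hand side
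of \eqref{excess} is at most $c\sqrt a$, and
$\int_a^1\av{|\nabla u_j|^2}\,dt\le c$.

Let $\bar u_j(\xa)$ be the mean of $u_j$ over $a'<x_3<1$. Let
$\psi_j=\theta(x_3)(\bar u_j-u_j)$, where $\theta$ is smooth, vanishes for
$x_3\le a$ and equals $1$ for $x_3\ge a'$. Then
$\int\av{|\nabla\psi_j|^2}\,dt\le c_a$. For $s\in\R$, the first-order terms on
$(a,a')$ cancel in the expansion
$$\JJ(u_j+s\psi_j,u_j-s\psi_j)\le\JJ(u_j,u_j)
+s\int_{a'}^1\av{D\Phi(\nabla u_j):\nabla\psi_j}\,dt+c_as^2 .$$
As $s$ is arbitrary, the last integral tends to $0$ as $j\to+\infty$. By the
convexity of $\Phi$,
$$\int_{a'}^1\av{g(D_2\bar u_j)}\,dt=\int_{a'}^1\av{\Phi(\nabla\bar u_j)}\,dt
\ge\int_{a'}^1\av{g(D_2u_j)}\,dt+o(1).$$
We now use \eqref{coco} with $z=D_2u_j$ and $z_0=D_2\bar u_j$. The linear term
integrates to zero in $t$, so that
$$\int_{a'}^1\av{|Dg(D_2u_j)-Dg(D_2\bar u_j)|^2}\,dt\to0 .$$
By \eqref{strict},
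$|D_2u_j-\xi|\le c|Dg(D_2u_j)-Dg(D_2\bar u_j)|+c|D_2\bar u_j-\xi|$. By
\eqref{excess} and Jensen's inequality, $\av{|D_2\bar u_j-\xi|^2}\le c\sqrt a$.
Hence we can fix $j$ and a height $t\in(a',a'+a^3)$ at which $u=u_j$ satisfies
$\av{|D_2u-\xi|^2}\le c\sqrt a$.

Let $\Delta u=(u(\cdot+ae_2)-u)/a$. Then $\av{|\Delta u-\xi|^2}\le c\sqrt a$ at
height $t$. Since $\av{|u(\cdot,t)-u(\cdot,a)|^2}\le ca^3$, we deduce that
\begin{equation}\label{tr1}
\av{|\Delta u(\cdot,a)-\xi|^2}\le c\sqrt a .
\end{equation}

\emph{Step 4: rigidity.} By the theorem of Friesecke, James and M\"uller
(\cite{FJM}, Theorem 3.1), for every bounded Lipschitz domain $O\subset\R^3$ and
$v\in{\rm W}^{1,2}(O)$ there is a rotation $R$ with
$\int_O|Dv-R|^2\le c_O\int_O\dist^2(Dv,SO(3))$, and $c_O$ is invariant under
translations and dilations. We apply it to $u\circ U^{-1}$ on $UQ$, where
$Q=(z+(0,2a)^2)\times(-a,a)$. By the Poincar\'e and trace inequalities,
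$$\int_{z+(0,a)^2}|\Delta u(\xa,a)-RUe_2|^2d\xa\le\frac ca\int_Q\dist^2(Du,SO(3)U)\,dx .$$
Averaging over $z$ and using \eqref{excess} and \eqref{test}, we get
$$\av{(|\Delta u(\cdot,a)|-|Ue_2|)^2}\le c\sqrt a .$$
Together with \eqref{tr1} this gives $(|Ue_2|-|\xi|)^2\le c\sqrt a$, which
contradicts \eqref{lengths} if $a$ is small.
\end{proof}

\begin{remark}
The strict inequality $\Wt<\Wh$ also occurs for smooth profiles. Let $f'$ be
obtained from $f$ by widening both strips about their axes by a factor
$1+\sigma$, and let $\tilde f$ be smooth with $f\le\tilde f\le f'$. By
Theorem \ref{main} and Proposition \ref{basic}(i), both $\Wt$ and $\Wh$ increase
with the profile. By Step 1, $\Wt_{f'}\le(1+\sigma)\Wt_f$. Hence the inequality
holds for $\tilde f$ if $\sigma$ is small. Replacing $W$ by $W+1$ adds the same
constant to both densities, so we can also meet the condition
$W(F)\ge\gamma|F|^2$ required in \cite{AB}.
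\end{remark}

\end{document}
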